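# Matrix Coefficients and the Solvable de Rham Theorem for the Fundamental Group of a Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Miller's theorem that the closed exponential iterated integrals on a manifold $M$ form the coordinate ring of a relative solvable completion of $\pi_1(M,x)$. Both sides are identified with the matrix coefficients of one class of triangular representations. A closed integral yields such a representation by translation, and a representation yields integrals by a single averaging formula. The Hopf algebra structure on the integrals comes out as a consequence. The same argument describes the length filtration and handles exponents that are not closed.

## 1. Introduction

Integration of $1$-forms along loops produces functions on the fundamental group $G=\pi_1(M,x)$ of a smooth manifold. Line integrals of closed forms give the homomorphisms $G\to\mathbb C$. K.-T. Chen showed that the homotopy invariant *iterated integrals* give the whole coordinate ring of the unipotent completion of $G$ (see [1], [3]). For a knot group, however, that completion is only the additive group.

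To detect more of $G$, C. Miller [9] introduced *exponential iterated integrals*. These are linear combinations of convergent series of iterated integrals, written
$$\int e^{\delta_1}\omega_1e^{\delta_2}\cdots\omega_{n-1}e^{\delta_n}.$$
Let $H^0(EB(M,x)^L)$ be the space of those that have exponents $\delta_k$ in a given $\mathbb Z$-module $L$ of $1$-forms and are homotopy invariant on loops at $x$. On the side of groups, let $\rho\colon G\to T$ be a Zariski dense homomorphism to a diagonalizable group. The *relative solvable completion* $\mathcal S_\rho(G)$ is the inverse limit of the Zariski dense lifts of $\rho$ to extensions of $T$ by unipotent groups. Miller's main result [9, Theorem 6.1] connects the two constructions.

**Theorem 1.1 (The $\pi_1$ solvable de Rham theorem).** *Let $L$ be a $\mathbb Z$-module of closed $1$-forms whose image in $H^1(M;\mathbb C)$ is finitely generated, say by the classes of $\eta_1,\dots,\eta_r\in L$. Define*
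$$\rho([\lambda])=\left(e^{\int_\lambda\eta_1},\dots,e^{\int_\lambda\eta_r}\right),$$
*and let $T\subseteq(\mathbb C^*)^r$ be the Zariski closure of $\rho(G)$. Then integration gives an isomorphism of Hopf algebras*
$$H^0(EB(M,x)^L)\cong\mathcal O(\mathcal S_\rho(G)).$$

The proof in [9] begins with a structure theory for the left side. It shows by induction that the integrals are closed under products, and constructs their Hopf algebra. It then uses a filtration by ideals to show that the spectrum is an extension of $T$ by a prounipotent group. The universal property of $\mathcal S_\rho(G)$ gives an injection. For surjectivity, a faithful triangular representation is turned into a filtered flat bundle, the graded pieces are trivialized, and the filtration is split. This produces ring generators, so closure under products is needed a second time. Later work such as [8] relies on this proof.

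The proof below needs none of that structure theory, and no bundles. We regard both sides as sets of functions on $G$ and show that the sets are equal. The right side consists of the matrix coefficients of the triangular representations with diagonal entries $e^{\int\delta}$, $\delta\in L$ (Section 4). Two short lemmas (Section 5) show the same of the left side.

* Right translation acts triangularly on the initial segments of an exponential iterated integral. So every closed integral is such a matrix coefficient.
* For a triangular representation $\psi$, an explicit average $F(p)=\sum_g u(gp)\,\psi(g)^{-1}D(gp)$ on the universal cover gives a triangular matrix of $1$-forms $F^{-1}dF$ on $M$. Its exponential iterated integrals compute $\psi$.

The Hopf operations on either side are determined by the values of functions, so they necessarily agree. Because we treat all representations rather than one faithful one, we never have to express a product of integrals as an integral.

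Section 3 proves the elementary identities that we need. Beyond these we use only covering spaces, partitions of unity, and the four textbook facts listed in Section 2. Section 6, which is not part of the proof, gives two refinements.

## 2. Notation and Conventions

The manifold $M$ is smooth, Hausdorff and paracompact. Only the component of $x$ matters, so we take $M$ connected. Forms are smooth and complex valued, and paths $[0,1]\to M$ are piecewise smooth. The product $\alpha\beta$ traverses $\alpha$ first. The set of loops at $x$ is $P_{x,x}M$. We identify the space $\mathbb C^G$ of all functions on $G=\pi_1(M,x)$ with the space of homotopy invariant functions on $P_{x,x}M$.

The universal cover $\widetilde M$ is the space of homotopy classes of paths starting at $x$. Its base point $\tilde x$ is the class of the constant path. The group $G$ acts on the left by concatenation, so the lift of a loop $\lambda$ that starts at $\tilde x$ ends at $[\lambda]\tilde x$.

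A *matrix coefficient* of a finite-dimensional representation $V$ is a function $g\mapsto\ell(gv)$ with $v\in V$ and $\ell\in V^*$. Algebraic groups are linear and defined over $\mathbb C$, and $\mathbf B_n$ is the group of invertible upper triangular $n\times n$ matrices. We use the following facts (see [7], Sections 7, 8 and 15–17).

* **(A)** A homomorphism of algebraic groups has closed image.
* **(B)** Every regular function on an algebraic group is a matrix coefficient of a finite-dimensional rational representation, namely the span of its right translates.
* **(C)** A unipotent group fixes a nonzero vector in every nonzero rational representation.
* **(D)** A rational representation of a closed subgroup of $(\mathbb C^*)^r$ is a direct sum of characters. The characters of such a subgroup are the restrictions of the Laurent monomials in the coordinates.

## 3. Exponential Iterated Integrals

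This section recalls the integrals and their basic identities. The identities are those of Chen [1] and Miller [9, Section 3], and we derive them from the definition.

For a path $\lambda$ and scalar or matrix valued $1$-forms $\theta_i$, with $\lambda^*\theta_i=f_i(t)\,dt$, put
$$\int_\lambda\theta_1\cdots\theta_m=\int_{0\le t_1\le\dots\le t_m\le1}f_1(t_1)\cdots f_m(t_m)\,dt_1\cdots dt_m .$$
The empty word has integral $1$, and $\theta^m$ stands for the letter $\theta$ repeated $m$ times.

Suppose the letters come from a fixed list of $q$ scalar forms, with $|f_i|\le C$. The integrals of the words with $m$ letters then have absolute values summing to at most $(qC)^m/m!$. Hence all the series in this section converge absolutely and may be regrouped freely.

**Definition 3.1.** For $n\ge1$ and $1$-forms $\delta_1,\dots,\delta_n,\omega_1,\dots,\omega_{n-1}$, set
$$\int_\lambda e^{\delta_1}\omega_1e^{\delta_2}\cdots\omega_{n-1}e^{\delta_n}=\sum_{m_1,\dots,m_n\ge0}\int_\lambda\delta_1^{m_1}\omega_1\delta_2^{m_2}\cdots\omega_{n-1}\delta_n^{m_n}.$$
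This expression has *exponents* $\delta_1,\dots,\delta_n$ and *length* $n-1$. Its *initial segments* are the expressions $\int e^{\delta_1}\omega_1\cdots e^{\delta_k}$ for $1\le k\le n$. The space of functions on $P_{x,x}M$ spanned by the expressions with exponents in $L$ is $EB(M,x)^L$. Its subspace of *closed* integrals is
$$H^0(EB(M,x)^L)=EB(M,x)^L\cap\mathbb C^G .$$

Write $\chi_\delta(\lambda)=\exp\int_\lambda\delta$. When $\delta$ is closed, $\chi_\delta$ defines a character of $G$ that depends only on the cohomology class of $\delta$.

**Proposition 3.2.** *Let $J=\int e^{\delta_1}\omega_1\cdots\omega_{n-1}e^{\delta_n}$. For any path $\lambda$ and any composable paths $\alpha,\beta$,*
$$\int_\lambda e^\delta=\chi_\delta(\lambda),\tag{1}$$
$$J(\alpha\beta)=\sum_{k=1}^n\int_\alpha e^{\delta_1}\omega_1\cdots e^{\delta_k}\ \int_\beta e^{\delta_k}\omega_k\cdots e^{\delta_n},\tag{2}$$
$$J(\lambda^{-1})=(-1)^{n-1}\int_\lambda e^{-\delta_n}\omega_{n-1}\cdots\omega_1e^{-\delta_1}.\tag{3}$$

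*Proof.* The integrand of $\int_\lambda\delta^m$ is symmetric, so this integral equals $(\int_\lambda\delta)^m/m!$. This gives (1).

Dividing the simplex according to the number of coordinates in $[0,\frac12]$ gives
$$\int_{\alpha\beta}\theta_1\cdots\theta_m=\sum_{j=0}^m\int_\alpha\theta_1\cdots\theta_j\int_\beta\theta_{j+1}\cdots\theta_m .$$
To cut the word $\delta_1^{m_1}\omega_1\cdots\omega_{n-1}\delta_n^{m_n}$ in two is to choose an index $k$ and a decomposition $m_k=a+b$ with $a,b\ge0$. Summing over all words and all cuts gives (2).

The substitution $t\mapsto1-t$ gives $\int_{\lambda^{-1}}\theta_1\cdots\theta_m=(-1)^m\int_\lambda\theta_m\cdots\theta_1$, and summing gives (3). ∎

**Proposition 3.3.** *Let $\omega=(\omega_{ij})$ be an upper triangular matrix of $1$-forms with diagonal $\delta_1,\dots,\delta_n$. Define a matrix $P$ of exponential iterated integrals by the finite sums*
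$$P_{ij}=\sum_{i=k_1<\dots<k_l=j}\int e^{\delta_{k_1}}\omega_{k_1k_2}e^{\delta_{k_2}}\cdots\omega_{k_{l-1}k_l}e^{\delta_{k_l}}.\tag{4}$$
*Let $\lambda$ be a path, and let $Y$ be a continuous, piecewise smooth matrix function on $[0,1]$ with $dY=Y\,\lambda^*\omega$. Then $Y(1)=Y(0)P(\lambda)$.*

*Proof.* Substitute the equation $Y(t)=Y(0)+\int_0^tY\,\lambda^*\omega$ into itself repeatedly. The remainder after $m$ steps has norm at most $\sup\|Y\|\,C^m/m!$, with $C$ independent of $m$. Therefore
$$Y(1)=Y(0)\sum_{m\ge0}\int_\lambda\omega^m .$$
The $(i,j)$ entry of the series is the sum of $\int_\lambda\omega_{i_0i_1}\cdots\omega_{i_{m-1}i_m}$ over all $m\ge 0$ and all sequences $i=i_0\le\dots\le i_m=j$. Collecting the sequences whose set of values is $\{k_1<\dots<k_l\}$ gives the corresponding term of (4). ∎

## 4. Relative Solvable Representations

We next describe $\mathcal O(\mathcal S_\rho(G))$ as a set of functions on $G$. The description is the usual Tannakian one (see [5, Section 10]), and it has a quick direct proof.

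Let $\rho\colon G\to T\subseteq(\mathbb C^*)^r$ have Zariski dense image. A *solvable representation relative to $\rho$* consists of an exact sequence of algebraic groups
$$1\to U\to S\to T\to1$$
with $U$ unipotent, and a lift $\phi\colon G\to S$ of $\rho$ with Zariski dense image. These form a directed inverse system, since any two are dominated by the closure of the image of $G$ in their product. By definition $\mathcal S_\rho(G)=\varprojlim S$, so $\mathcal O(\mathcal S_\rho(G))=\varinjlim\mathcal O(S)$.

By density, each map $\phi^*\colon\mathcal O(S)\to\mathbb C^G$ is injective. We may therefore write
$$\mathcal O(\mathcal S_\rho(G))=\bigcup_\phi\phi^*\mathcal O(S)\subseteq\mathbb C^G .$$
The algebra structure is pointwise. Since each $\phi$ is a homomorphism, the coproduct, antipode and counit satisfy
$$(\Delta f)(g,h)=f(gh),\qquad(\iota f)(g)=f(g^{-1}),\qquad\epsilon(f)=f(1).\tag{5}$$

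**Definition 4.1.** Let $X$ be a set of characters of $G$. A finite-dimensional representation $V$ of $G$ is *$X$-triangular* if there are subspaces $0=V_0\subseteq V_1\subseteq\dots\subseteq V_N=V$ and characters $\chi_1,\dots,\chi_N\in X$ such that
$$(g-\chi_k(g))\,V_k\subseteq V_{k-1}\qquad(g\in G,\ 1\le k\le N).$$
Equivalently, in a suitable basis the representation is a homomorphism $G\to\mathbf B_n$ whose diagonal entries belong to $X$. We write $\mathcal R(X)$ for the set of all matrix coefficients of $X$-triangular representations.

**Proposition 4.2.** *Let $X=\{\tau\circ\rho\mid\tau\text{ a character of }T\}$. Then $\mathcal O(\mathcal S_\rho(G))=\mathcal R(X)$.*

*Proof.* Let $\phi\colon G\to S$ be a solvable representation relative to $\rho$. By (B), the inclusion $\phi^*\mathcal O(S)\subseteq\mathcal R(X)$ will follow if every nonzero finite-dimensional rational representation $V$ of $S$ is $X$-triangular. We use the familiar eigenvector argument (compare [9, Section 4]). The subspace $V^U$ is nonzero by (C), and is $S$-stable because $U$ is normal. The group $S$ acts on it through $T$. So by (D) it contains an $S$-stable line on which $G$ acts by a member of $X$. Divide by this line and induct on $\dim V$.

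Conversely, let $\psi\colon G\to\mathbf B_n$ have diagonal entries $\tau_k\circ\rho$. Let $S$ be the Zariski closure of the image of $(\psi,\rho)\colon G\to\mathbf B_n\times T$. The projection $S\to T$ has dense image, so it is onto by (A). The equations $b_{kk}=\tau_k(t)$ hold on the image of $G$, and hence at every point $(b,t)$ of $S$. The kernel of the projection thus consists of pairs $(b,1)$ with all $b_{kk}=1$, and is unipotent. So $G\to S$ is a solvable representation relative to $\rho$. The matrix coefficients of $\psi$ are pulled back from linear combinations of the functions $b_{ij}\in\mathcal O(S)$. ∎

## 5. The Solvable de Rham Theorem

In this section $L$ is any $\mathbb Z$-module of closed $1$-forms, and $X_L=\{\chi_\delta\mid\delta\in L\}$. We prove that $H^0(EB(M,x)^L)=\mathcal R(X_L)$, one inclusion at a time.

The first inclusion is where [9] uses the structure of the spectrum. R. Hain meets the same question in his de Rham theorem for general relative completions, which concerns a different class of integrals. He remarks that a prounipotence statement would suffice, and then proceeds through the bar construction [4, end of Section 5]. We use instead the classical device of letting a group act on a space of functions by translation, as in the theory of representative functions [6].

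**Lemma 5.1.** $H^0(EB(M,x)^L)\subseteq\mathcal R(X_L)$.

*Proof.* Write a closed integral $I$ as a linear combination of finitely many expressions with exponents in $L$. List all their initial segments $J_1,\dots,J_N$ in order of nondecreasing length, and let $\delta_k\in L$ be the last exponent of $J_k$. Let $W_k$ be the span of $J_1,\dots,J_k$ in the space of all functions on $P_{x,x}M$, with $W_0=0$. The $J_k$ need not be closed or linearly independent.

For a loop $\beta$ at $x$, define an operator on functions by $(R_\beta f)(\alpha)=f(\alpha\beta)$. Expand $J_k(\alpha\beta)$ by (2). The last term is $\chi_{\delta_k}(\beta)J_k(\alpha)$, by (1). As functions of $\alpha$, the other terms are multiples of shorter initial segments, and so lie in $W_{k-1}$. Hence every $W_k$ is stable under $R_\beta$, and
$$(R_\beta-\chi_{\delta_k}(\beta))\,W_k\subseteq W_{k-1}.\tag{6}$$

The subspace $\mathbb C^G$ is also stable under $R_\beta$, which acts there as $[\beta]$ does in the right regular representation of $G$. So (6) holds for the subspaces $V_k=W_k\cap\mathbb C^G$ as well, and $V_N$ is an $X_L$-triangular representation. It contains $I$, and $I(g)=(R_gI)(1)$ is one of its matrix coefficients. ∎

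For the other inclusion we realize a representation by a triangular matrix of $1$-forms. That idea is due to Hain [3] in the unipotent case and to Miller [9] in this one. Here the matrix is written down by averaging over deck transformations. Such averaging is a standard way to trivialize cocycles; see [2, Lemma 3.3] for an additive instance.

We need a smooth function $u$ on $\widetilde M$ such that
$$\sum_{g\in G}u(gp)=1\qquad(p\in\widetilde M),\tag{7}$$
the sum being locally finite. To obtain one, take a locally finite partition of unity $\{h_a\}$ on $M$, with each $h_a$ supported in a connected, evenly covered open set. Lift $h_a$ to a single sheet over that set, extend it by zero, and let $u$ be the sum of these lifts. Since $G$ permutes the sheets simply transitively, (7) holds.

**Lemma 5.2.** $\mathcal R(X_L)\subseteq H^0(EB(M,x)^L)$.

*Proof.* Let $\psi\colon G\to\mathbf B_n$ have diagonal $\chi_{\delta_1},\dots,\chi_{\delta_n}$, with $\delta_k\in L$. Because $\delta_k$ is closed, $e_k([\lambda])=\exp\int_\lambda\delta_k$ is a well-defined smooth function on $\widetilde M$. It satisfies $e_k(gp)=\chi_{\delta_k}(g)e_k(p)$, and $e_k^{-1}de_k$ is the pullback of $\delta_k$. Put $D=\operatorname{diag}(e_1,\dots,e_n)$ and
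$$F(p)=\sum_{g\in G}u(gp)\,\psi(g)^{-1}D(gp).\tag{8}$$

Each matrix $\psi(g)^{-1}D(gp)$ is upper triangular with the same diagonal, namely $e_1(p),\dots,e_n(p)$. By (7), $F(p)$ is also upper triangular with this diagonal, and in particular is invertible. Replacing the summation index $g$ by $gh^{-1}$ in the sum for $F(hp)$ gives
$$F(hp)=\psi(h)F(p)\qquad(h\in G).$$
Thus $F^{-1}dF$ is $G$-invariant, and descends to an upper triangular matrix $\omega$ of $1$-forms on $M$ with diagonal $\delta_1,\dots,\delta_n$.

Let $\lambda$ be a loop at $x$, and let $\tilde\lambda$ be its lift starting at $\tilde x$. The function $Y=F\circ\tilde\lambda$ satisfies
$$dY=Y\,\lambda^*\omega,\qquad Y(0)=F(\tilde x),\qquad Y(1)=\psi([\lambda])F(\tilde x).$$
Proposition 3.3 now gives
$$\psi([\lambda])=F(\tilde x)\,P(\lambda)\,F(\tilde x)^{-1}.$$
So every matrix coefficient of $\psi$ is a linear combination, with constant coefficients, of the integrals $P_{ij}\in EB(M,x)^L$. Being a function on $G$, it is closed. ∎

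*Proof of Theorem 1.1.* By (D), the characters of $T$ pull back under $\rho$ to the characters $\chi_{a_1\eta_1+\dots+a_r\eta_r}$ with $a_j\in\mathbb Z$. These make up $X_L$, since every member of $L$ is cohomologous to such a combination. Lemmas 5.1 and 5.2 and Proposition 4.2 therefore give
$$H^0(EB(M,x)^L)=\mathcal R(X_L)=\mathcal O(\mathcal S_\rho(G))$$
as subsets of $\mathbb C^G$. In particular, the closed integrals form a Hopf algebra under pointwise multiplication and the operations (5).

This is the Hopf structure defined in [9]. There the product is pointwise and the counit is evaluation on the constant loop. The coproduct is given by the right side of (2), read as a sum of tensors, and the antipode by the right side of (3). Proposition 3.2 says that on a closed integral these take the values prescribed by (5). An element of a tensor product of two function spaces is determined by its values on pairs of points, so the two structures coincide. ∎

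## 6. Length and Non-Closed Exponents

The proofs of the two lemmas give somewhat more than Theorem 1.1. First, they keep track of length. Say that an element of $EB(M,x)^L$ has *length at most $s$* if it is a linear combination of expressions of length at most $s$ with exponents in $L$.

**Proposition 6.1.** *Let $L$ be a $\mathbb Z$-module of closed $1$-forms. For a function $f$ on $G$, the following are equivalent.*

1. *$f$ is an element of $H^0(EB(M,x)^L)$ of length at most $s$.*
2. *$f$ is a matrix coefficient of a finite-dimensional representation $V$ with subrepresentations $0=V^{-1}\subseteq V^0\subseteq\dots\subseteq V^s=V$ such that each $V^j/V^{j-1}$ is a direct sum of characters in $X_L$.*

*Proof.* Assume the first condition. In the proof of Lemma 5.1, let $W^j$ be the span of the initial segments of length at most $j$, and put $V^j=W^j\cap\mathbb C^G$. By (2), the quotient $W^j/W^{j-1}$ is spanned by common eigenvectors of the $R_\beta$, with eigenvalues given by members of $X_L$. Its stable subspace $V^j/V^{j-1}$ is therefore a direct sum of such characters. As before, $f$ is a matrix coefficient of $V^s$.

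Assume the second condition. In an adapted basis, the representation $\psi$ takes values in the algebra of block upper triangular matrices whose $s+1$ diagonal blocks are diagonal matrices. So do $D$, $F$, $F^{-1}$ and $\omega$ in the proof of Lemma 5.2. A nonzero entry $\omega_{ij}$ with $i<j$ must then lead from one block to a later one. Hence every nonzero term of (4) has length at most $s$. ∎

Suppose that $L=0$ and $G$ is finitely generated, and let $\mathfrak a\subset\mathbb CG$ be the augmentation ideal. Then $\mathbb CG/\mathfrak a^{s+1}$ is finite-dimensional, and the second condition says that $f$ annihilates $\mathfrak a^{s+1}$. This recovers Chen's theorem in its filtered form.

Second, exponents that are not closed contribute no new functions on $G$.

**Proposition 6.2.** *Let $L$ be any $\mathbb Z$-module of $1$-forms, and let $L_0$ be its submodule of closed forms. Then*
$$H^0(EB(M,x)^L)=H^0(EB(M,x)^{L_0}).$$

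*Proof.* Let $I$ belong to the left side. The construction of the spaces $V_k$ in Lemma 5.1 did not require the exponents to be closed. If $V_k\ne V_{k-1}$, then $\chi_{\delta_k}(\beta)$ is the scalar by which $[\beta]$ acts on $V_k/V_{k-1}$. It therefore equals $1$ whenever $\beta$ is null-homotopic.

Join $x$ by a path to the boundary of a coordinate $2$-disc and apply Stokes' theorem. We find that the integral of $d\delta_k$ over the disc lies in $2\pi i\mathbb Z$. For small discs about a given point this integral must vanish, so $d\delta_k=0$. Discarding the indices with $V_k=V_{k-1}$ shows that $V_N$ is $X_{L_0}$-triangular. Lemma 5.2 then places $I$ in the right side. The opposite inclusion is clear. ∎
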